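\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\wit}{\widetilde}
\newcommand{\se}{\setminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of the convergence of the uniaxial PML method
for time-domain electromagnetic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wei, Yang and Zhang (ESAIM Math. Model. Numer. Anal. 55 (2021),
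2421--2443) on the exponential convergence of the uniaxial perfectly matched layer (PML) method with real
coordinate stretching for the time-domain Maxwell equations. A change of variables turns the truncated PML
problem into the ordinary Maxwell system in a larger box. If a wave cannot cross the enlarged layer before the
final time, then the error is zero. If it can, then the exponential factor in the theorem is bounded below,
and the basic energy estimate suffices. This yields both the $L^2$ and the $L^\infty$ error estimates in time,
with one time derivative of the source instead of ten or nine, and with no polynomial factor in the PML
parameters.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Om\subset\R^3$ be a bounded Lipschitz domain occupied by a perfect conductor, with boundary $\G$ and
outward unit normal $\bm n$. The electric field $\bm E$ and the magnetic field $\bm H$ generated by a current
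$\bm J$ satisfy
\begin{equation}\label{scat}
\begin{cases}
\na\times\bm E+\mu\pa_t\bm H=\bm 0 & \text{in }(\R^3\se\ov\Om)\times(0,T),\\
\na\times\bm H-\vep\pa_t\bm E=\bm J & \text{in }(\R^3\se\ov\Om)\times(0,T),\\
\bm n\times\bm E=\bm 0 & \text{on }\G\times(0,T),\\
\bm E(x,0)=\bm H(x,0)=\bm 0 & \text{in }\R^3\se\ov\Om,\\
\hat x\times(\pa_t\bm E\times\hat x)+\hat x\times\pa_t\bm H=o(|x|^{-1}) & \text{as }|x|\to\infty,\ t\in(0,T),
\end{cases}
\end{equation}
where $\hat x=x/|x|$ and $\vep,\mu$ are positive constants. We write $c=(\vep\mu)^{-1/2}$ for the wave speed.

The well-posedness of \eqref{scat} was studied by Chen and N\'ed\'elec \cite{CN}. Wei, Yang and Zhang
approximated the problem by a perfectly matched layer (PML) built from a real coordinate stretching, first in
spherical geometry \cite{WYZ20} and then in Cartesian geometry \cite{WYZ21}. In the latter work a box-shaped
computational domain $\Om_1$ is surrounded by a layer of thickness $d\ge1$ and strength $\sigma_0>0$.
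Let $(\bm E^p,\bm H^p)$ solve the truncated PML problem \eqref{pml} below with $s_1=1/T$, and put
\[
\mathcal E_q:=\|\bm E-\bm E^p\|_{L^q(0,T;H(\curl,\Om_1))}+\|\bm H-\bm H^p\|_{L^q(0,T;H(\curl,\Om_1))},
\qquad q=2,\infty .
\]
Their main result \cite[Theorem 4.7 of the arXiv version]{WYZ21} states that
\begin{align}
\mathcal E_2&\le C\,T^{5}d^2(1+\sigma_0T)^{15}e^{-\sigma_0d\sqrt{\vep\mu}/2}
\|\bm J\|_{H^{10}(0,T;L^2(\Om_1)^3)},\label{old2}\\
\mathcal E_\infty&\le C\,T^{11/2}d^2(1+\sigma_0T)^{15}e^{-\sigma_0d\sqrt{\vep\mu}/2}
\|\bm J\|_{H^{9}(0,T;L^2(\Om_1)^3)},\label{oldinf}
\end{align}
provided $\bm J$ and its first nine time derivatives vanish at $t=0$. Their proof works in the Laplace
domain. It compares two electric-to-magnetic (EtM) operators by means of decay estimates for a stretched dyadic
Green's function, and it needs a further argument with special test functions to reach \eqref{oldinf}.

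In this paper we prove a stronger form of \eqref{old2}--\eqref{oldinf} without any of these tools. Since the
stretching is real and independent of the frequency, it can be undone directly in the time domain. What remains
is the unmodified Maxwell system, with a conducting wall at distance
\[
D=d+\frac{\sigma_0dT}{m+1}
\]
from the computational box, where $m$ is the degree of the PML profile. If $cT<D$, the wall is not felt and the
error vanishes. If $cT\ge D$, then $\sigma_0d\sqrt{\vep\mu}\le m+1$, so the exponential factor is at least
$e^{-(m+1)/2}$ and it is enough to bound the two solutions separately. No result of \cite{WYZ20,WYZ21} is used.

The PML method goes back to B\'erenger \cite{Ber}. For the absorbing layers obtained by complex stretching,
time-domain error estimates can be found in \cite{DJ,Chen,CW,BK,BV}. Each ingredient of our argument is known.
The invariance of Maxwell's equations under changes of coordinates is the basis of transformation optics
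\cite{WP}, and Halpern, Petit-Bergez and Rauch \cite{HPR} used a real change of variables, at real values of the
Laplace variable, to prove perfect matching. Lemma \ref{lem:wp} is the standard Hilbert space treatment of the
Maxwell system \cite{Leis}, and Lemma \ref{lem:speed} is a version of the classical local energy argument
\cite[Section 2.4.3]{Evans}. Two earlier papers are particularly close. Li and Zhang \cite{LZ} used a compressed
coordinate transformation to reduce an acoustic-elastic scattering problem on a finite time interval exactly
to a bounded domain. Chen, Li and Wang \cite[Theorem 4.2]{CLW} showed, by Laplace transform and mode expansion,
that a real-stretched layer of thickness $d$ in a rectangular waveguide is exact when $cT\le 2d$. Our contribution
is the observation that exactness in terms of the \emph{stretched} thickness $D$, which grows linearly with $T$,
reduces \eqref{old2}--\eqref{oldinf} to the energy estimate.

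Section \ref{sec:spaces} fixes the function spaces. Section \ref{sec:wp} contains the two facts about the Maxwell
system that we need. The PML problem is defined and the convergence theorem is proved in Section \ref{sec:pml},
and Section \ref{sec:concl} concludes.

\section{Functional spaces}\label{sec:spaces}

All fields are real-valued; complex data can be split into real and imaginary parts. For an open set
$G\subset\R^3$, the space $H(\curl,G)$ consists of the fields $\bm u\in L^2(G)^3$ with
$\na\times\bm u\in L^2(G)^3$ and carries the graph norm. The closure of $C_c^\infty(G)^3$ in it is
$H_0(\curl,G)$. On a Lipschitz domain this is the subspace with zero tangential trace
\cite[Chapter 3]{Monk}. By density,
\begin{equation}\label{green}
\int_G\bm u\cdot(\na\times\bm v)\,dx=\int_G(\na\times\bm u)\cdot\bm v\,dx,
\qquad \bm u\in H_0(\curl,G),\quad\bm v\in H(\curl,G).
\end{equation}
Mollification shows that every element of $H(\curl,G)$ with compact support in $G$ lies in $H_0(\curl,G)$.
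If $w$ is bounded and Lipschitz, then $\na\times(w\bm u)=w\na\times\bm u+\na w\times\bm u$, so multiplication
by $w$ is a bounded operator on both spaces.

Let $G=B\se\ov\Om$ with $B$ open. A field $\bm u\in H(\curl,G)$ satisfies \emph{the boundary condition on $\G$} if
\begin{equation}\label{bc}
\chi\bm u\in H_0(\curl,G)\qquad\text{for all }\chi\in C_c^\infty(B).
\end{equation}
This expresses $\bm n\times\bm u=\bm 0$ on $\G\cap B$ and imposes nothing on $\pa B$. It holds for the restriction
to $G$ of any $\bm u\in H_0(\curl,B'\se\ov\Om)$ with $B'\supset B$ open, as one sees by multiplying an
approximating sequence of test fields by $\chi$.

Time-dependent fields are taken in the energy class
\[
W(G):=L^2(0,T;H(\curl,G))\cap H^1(0,T;L^2(G)^3),
\]
and boundary conditions are imposed for almost every $t$. A solution of \eqref{scat} is only required to
belong to $W(B\se\ov\Om)^2$ for every ball $B$.

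\section{The well-posedness of the scattering problem}\label{sec:wp}

Fix a box $B_1=\{x\in\R^3:|x_j|<L_j/2,\ j=1,2,3\}$ containing $\Om$, and let $\Om_1=B_1\se\ov\Om$.
We assume throughout that $\bm J$ vanishes outside $\Om_1$ and that
\begin{equation}\label{assump}
\bm J\in H^1(0,T;L^2(\Om_1)^3),\qquad \bm J|_{t=0}=\bm 0 .
\end{equation}
For an open set $G\supset\Om_1$, consider the Maxwell system with a conducting boundary:
\begin{equation}\label{cavity}
\begin{cases}
\na\times\bm E+\mu\pa_t\bm H=\bm 0,\quad \na\times\bm H-\vep\pa_t\bm E=\bm J & \text{in }G\times(0,T),\\
\bm E(\cdot,t)\in H_0(\curl,G) & \text{for }t\in(0,T),\\
\bm E(x,0)=\bm H(x,0)=\bm 0 & \text{in }G.
\end{cases}
\end{equation}

We quote two textbook facts. First, a skew-adjoint operator $\mathcal A$ on a Hilbert space $X$ generates a
strongly continuous group of isometries $S(t)$ (Stone's theorem, \cite[Section II.3]{EN}). Second, if
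$F\in W^{1,1}(0,T;X)$, then $u(t)=\int_0^tS(\tau)F(t-\tau)\,d\tau$ belongs to
$C^1([0,T];X)\cap C([0,T];\mathrm{Dom}\,\mathcal A)$ and solves $u'=\mathcal Au+F$, $u(0)=0$
(Duhamel's formula, \cite[Section VI.7]{EN}).

\begin{lemma}\label{lem:wp}
Problem \eqref{cavity} has a unique solution $(\bm E,\bm H)\in W(G)^2$, and
\begin{equation}\label{stab}
\max_{0\le t\le T}\big(\|\bm E(\cdot,t)\|_{H(\curl,G)}+\|\bm H(\cdot,t)\|_{H(\curl,G)}\big)
\le C_1T^{1/2}\|\bm J\|_{H^1(0,T;L^2(\Om_1)^3)},
\end{equation}
where $C_1$ depends only on $\vep$ and $\mu$. In particular, it does not depend on $G$.
\end{lemma}

\begin{proof}
Give $X=L^2(G)^3\times L^2(G)^3$ the norm $(\vep\|\bm E\|_{L^2}^2+\mu\|\bm H\|_{L^2}^2)^{1/2}$, and define
\[
\mathcal A(\bm E,\bm H)=(\vep^{-1}\na\times\bm H,\,-\mu^{-1}\na\times\bm E),\qquad
\mathrm{Dom}\,\mathcal A=H_0(\curl,G)\times H(\curl,G).
\]
The curl with domain $H_0(\curl,G)$ is closed, and by the definition of weak derivatives its adjoint is the
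curl with domain $H(\curl,G)$. These two operators are therefore adjoint to each other, so $\mathcal A$ is
skew-adjoint. Problem \eqref{cavity} reads $u'=\mathcal Au+F$, $u(0)=0$, with $u=(\bm E,\bm H)$ and
$F=(-\vep^{-1}\bm J,\bm 0)$. Duhamel's formula gives a solution. It is unique because the difference $v$ of
two solutions satisfies $\frac{d}{dt}\|v\|_X^2=2(\mathcal Av,v)_X=0$.

Since $F(0)=0$, we have $u'(t)=\int_0^tS(\tau)F'(t-\tau)\,d\tau$ and $F(t)=\int_0^tF'(\tau)\,d\tau$. Hence
\[
\|u(t)\|_X\le\int_0^T\|F\|_X\,d\tau,\qquad
\|\mathcal Au(t)\|_X=\|u'(t)-F(t)\|_X\le2\int_0^T\|F'\|_X\,d\tau ,
\]
and the Cauchy--Schwarz inequality gives \eqref{stab}.
\end{proof}

The next lemma says that signals travel with speed at most $c$.

\begin{lemma}\label{lem:speed}
Let $K\subset\R^3$ be compact and nonempty, let $B$ be an open set containing
$K_T:=\{x:\dist(x,K)\le cT\}$, and put $G=B\se\ov\Om$. Suppose that $\bm U,\bm V\in W(G)$ vanish at $t=0$,
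that $\bm U$ satisfies the boundary condition \eqref{bc}, and that
\[
\na\times\bm U+\mu\pa_t\bm V=\bm 0,\qquad\na\times\bm V-\vep\pa_t\bm U=\bm 0\qquad\text{in }G\times(0,T).
\]
Then $\bm U=\bm V=\bm 0$ in $(K\se\ov\Om)\times(0,T)$.
\end{lemma}

\begin{proof}
Introduce the weight and the energy density
\[
w(x,t)=\max\{c(T-t)-\dist(x,K),\,0\},\qquad \eta=\tfrac12\big(\vep|\bm U|^2+\mu|\bm V|^2\big).
\]
The weight is Lipschitz and satisfies $\pa_tw+c|\na w|\le0$ almost everywhere. The density satisfies
$|\bm U\times\bm V|\le c\eta$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ on $K_T$. Then
$w\bm U=w\chi\bm U\in H_0(\curl,G)$ by \eqref{bc}, so \eqref{green} gives
\[
\int_Gw\,\pa_t\eta\,dx=\int_G\big(w\bm U\cdot(\na\times\bm V)-w\bm V\cdot(\na\times\bm U)\big)\,dx
=\int_G(\na w\times\bm U)\cdot\bm V\,dx\le\int_Gc|\na w|\,\eta\,dx .
\]
The function $I(t)=\int_Gw\eta\,dx$ is absolutely continuous because $\eta\in W^{1,1}(0,T;L^1(G))$, and we obtain
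\[
I'(t)\le\int_G\big(\pa_tw+c|\na w|\big)\eta\,dx\le0\qquad\text{for almost every }t .
\]
As $I\ge0$ and $I(0)=0$, it follows that $I\equiv0$. Finally, $w>0$ on $K\times(0,T)$.
\end{proof}

The two lemmas identify the solution of \eqref{scat}. Let $(\bm E,\bm H)$ solve \eqref{cavity} with
$G=\R^3\se\ov\Om$. Lemma \ref{lem:speed}, with $K$ any closed ball at distance greater than $cT$ from $B_1$ and
$B$ disjoint from $\ov B_1$, shows that
\begin{equation}\label{support}
\bm E(x,t)=\bm H(x,t)=\bm 0\qquad\text{if }\dist(x,B_1)>cT,\quad 0<t<T .
\end{equation}
So the radiation condition holds and $(\bm E,\bm H)$ solves \eqref{scat}. The same lemma, applied to the
difference of two solutions with $K$ an arbitrary closed ball, shows that there is no other solution.
Thus the solution of \eqref{scat} obeys \eqref{stab} with $G=\R^3\se\ov\Om$.

\section{The uniaxial PML method}\label{sec:pml}

\subsection{The PML equation in Cartesian coordinates}

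We recall the construction of \cite{WYZ21}. Fix $d\ge1$, $\sigma_0>0$, $s_1>0$ and an integer $m\ge1$.
Let $B_2=\{x:|x_j|<L_j/2+d,\ j=1,2,3\}$, with boundary $\G_2$ and outward unit normal $\bm n_2$, and let
$\Om_2=B_2\se\ov\Om$. For $j=1,2,3$ set
\[
\alpha_j(x_j)=1+s_1^{-1}\sigma_j(x_j),\qquad
\sigma_j(x_j)=\begin{cases}
0, & |x_j|\le L_j/2,\\
\sigma_0\big((|x_j|-L_j/2)/d\big)^m, & L_j/2<|x_j|\le L_j/2+d,\\
\sigma_0, & |x_j|>L_j/2+d,
\end{cases}
\]
and define
\[
\mathbb A=\diag\Big\{\frac1{\alpha_2\alpha_3},\frac1{\alpha_1\alpha_3},\frac1{\alpha_1\alpha_2}\Big\},
\qquad\mathbb B=\diag\{\alpha_1,\alpha_2,\alpha_3\}.
\]
The truncated PML problem asks for $(\bm E^p,\bm H^p)\in W(\Om_2)^2$ with
\begin{equation}\label{pml}
\begin{cases}
\na\times\bm E^p+\mu(\mathbb{BA})^{-1}\pa_t\bm H^p=\bm 0 & \text{in }\Om_2\times(0,T),\\
\na\times\bm H^p-\vep(\mathbb{BA})^{-1}\pa_t\bm E^p=\bm J & \text{in }\Om_2\times(0,T),\\
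\bm n\times\bm E^p=\bm 0\text{ on }\G,\quad\bm n_2\times\bm E^p=\bm 0\text{ on }\G_2 & \text{for }t\in(0,T),\\
\bm E^p(x,0)=\bm H^p(x,0)=\bm 0 & \text{in }\Om_2 .
\end{cases}
\end{equation}
The third line means that $\bm E^p(\cdot,t)\in H_0(\curl,\Om_2)$.

The stretching map $\Phi=(\Phi_1,\Phi_2,\Phi_3)$, $\Phi_j(x)=\int_0^{x_j}\alpha_j(\tau)\,d\tau$, is a $C^1$
diffeomorphism of $\R^3$. Its Jacobian matrix $\mathbb B$ is Lipschitz and bounded, with bounded inverse.
The map is the identity on $\ov B_1$. Since $\int_0^{L_j/2+d}\sigma_j\,d\tau=\sigma_0d/(m+1)$, it carries
$\Om_2$ onto $\wit\Om_2:=\wit B_2\se\ov\Om$, where
\begin{equation}\label{D}
\wit B_2=\{x:|x_j|<L_j/2+D,\ j=1,2,3\},\qquad D=d+\frac{\sigma_0d}{s_1(m+1)} .
\end{equation}

\subsection{Well-posedness of the truncated PML problem}

For a field $\bm v$ on $\wit\Om_2$, let $P\bm v=\mathbb B\,(\bm v\circ\Phi)$, which is a field on $\Om_2$.

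\begin{lemma}\label{lem:change}
Let $(\wit{\bm E},\wit{\bm H})$ be the solution of \eqref{cavity} with $G=\wit\Om_2$. Then
$(P\wit{\bm E},P\wit{\bm H})$ is the unique solution of \eqref{pml}. In particular,
$(\bm E^p,\bm H^p)=(\wit{\bm E},\wit{\bm H})$ in $\Om_1\times(0,T)$.
\end{lemma}

\begin{proof}
The map $P$ is an isomorphism from $L^2(\wit\Om_2)^3$ onto $L^2(\Om_2)^3$. Since $\alpha_j$ depends only on
$x_j$, the first component of $\na\times P\bm v$ for smooth $\bm v$ is
\[
\pa_2\big(\alpha_3\,v_3\circ\Phi\big)-\pa_3\big(\alpha_2\,v_2\circ\Phi\big)
=\alpha_2\alpha_3\,(\pa_2v_3-\pa_3v_2)\circ\Phi .
\]
Permuting the indices cyclically, we get
\begin{equation}\label{curlP}
\na\times P\bm v=\mathbb A^{-1}\big((\na\times\bm v)\circ\Phi\big)=(\mathbb{BA})^{-1}P(\na\times\bm v).
\end{equation}
Mollification on compact subsets extends \eqref{curlP} to all $\bm v\in H(\curl,\wit\Om_2)$. The same reasoning
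applies to $P^{-1}$, which has the same form with $\Phi^{-1}$ in place of $\Phi$. So $P$ is an isomorphism
between the $H(\curl)$ spaces. It is also one between the $H_0(\curl)$ spaces, because $P$ and $P^{-1}$ preserve
compactness of supports.

Every pair in $W(\Om_2)^2$ is therefore of the form $(P\bm u,P\bm v)$ with $\bm u,\bm v\in W(\wit\Om_2)$.
We have $(\mathbb{BA})^{-1}P\bm J=\bm J$, since $\bm J$ vanishes outside $B_1$ and $\Phi$ is the identity on
$B_1$. Hence \eqref{curlP} gives
\begin{align*}
\na\times P\bm u+\mu(\mathbb{BA})^{-1}\pa_tP\bm v&=(\mathbb{BA})^{-1}P\,(\na\times\bm u+\mu\pa_t\bm v),\\
\na\times P\bm v-\vep(\mathbb{BA})^{-1}\pa_tP\bm u-\bm J&=(\mathbb{BA})^{-1}P\,(\na\times\bm v-\vep\pa_t\bm u-\bm J).
\end{align*}
Thus $(P\bm u,P\bm v)$ solves \eqref{pml} if and only if $(\bm u,\bm v)$ solves \eqref{cavity} in $\wit\Om_2$.
The last assertion holds because $P\bm v=\bm v$ in $\Om_1$.
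\end{proof}

\subsection{Exponential convergence of the uniaxial PML method}

We can now estimate the errors $\mathcal E_2$ and $\mathcal E_\infty$ defined in Section \ref{sec:intro}.

\begin{theorem}\label{thm:main}
Assume \eqref{assump}. Let $(\bm E,\bm H)$ solve \eqref{scat}, and let $(\bm E^p,\bm H^p)$ solve \eqref{pml}
with $s_1=1/T$.
\begin{enumerate}
\item[\rm(i)] If $cT<D=d+\sigma_0dT/(m+1)$, then $(\bm E^p,\bm H^p)=(\bm E,\bm H)$ in $\Om_1\times(0,T)$.
This is the case for every $T>0$ when $\sigma_0d\sqrt{\vep\mu}\ge m+1$.
\item[\rm(ii)] There is a constant $C$, depending only on $\vep$, $\mu$ and $m$, such that for all $T>0$, $d\ge1$
and $\sigma_0>0$,
\begin{align}
\mathcal E_2&\le C\min\{T,T^5\}\,e^{-\sigma_0d\sqrt{\vep\mu}/2}\|\bm J\|_{H^1(0,T;L^2(\Om_1)^3)},\label{new2}\\
\mathcal E_\infty&\le C\min\{T^{1/2},T^{11/2}\}\,e^{-\sigma_0d\sqrt{\vep\mu}/2}
\|\bm J\|_{H^1(0,T;L^2(\Om_1)^3)}.\label{newinf}
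\end{align}
\end{enumerate}
In particular, \eqref{old2} and \eqref{oldinf} hold.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:change}, the error in $\Om_1$ equals $(\bm U,\bm V):=(\bm E-\wit{\bm E},\bm H-\wit{\bm H})$.

(i) The pair $(\bm U,\bm V)$ solves the source-free Maxwell system in $\wit\Om_2=\wit B_2\se\ov\Om$ with zero
initial data, and $\bm U$ satisfies \eqref{bc} with $B=\wit B_2$. If $cT<D$, then $\wit B_2$ contains every point
within distance $cT$ of $\ov B_1$. Lemma \ref{lem:speed} with $K=\ov B_1$ then gives $\bm U=\bm V=\bm 0$ in
$\Om_1\times(0,T)$. If $\sigma_0d\sqrt{\vep\mu}\ge m+1$, then $D\ge d+cT>cT$.

(ii) By (i) we may assume that $cT\ge D$. Then $\sigma_0d\sqrt{\vep\mu}<m+1$ and $cT\ge d\ge1$, so
\begin{equation}\label{ones}
1\le e^{(m+1)/2}e^{-\sigma_0d\sqrt{\vep\mu}/2},\qquad 1\le\max\{1,c^5\}\min\{1,T^5\}.
\end{equation}
Applying \eqref{stab} to $(\bm E,\bm H)$ and to $(\wit{\bm E},\wit{\bm H})$ separately, we find
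\[
\mathcal E_\infty\le4C_1T^{1/2}\|\bm J\|_{H^1(0,T;L^2(\Om_1)^3)} .
\]
Multiplying by the two inequalities in \eqref{ones} gives \eqref{newinf}. Estimate \eqref{new2} follows from
$\mathcal E_2\le T^{1/2}\mathcal E_\infty$ and $\min\{T,T^6\}\le\min\{T,T^5\}$.

Finally, \eqref{new2}--\eqref{newinf} imply \eqref{old2}--\eqref{oldinf}, because $d^2(1+\sigma_0T)^{15}\ge1$
and the $H^1$ norm of $\bm J$ is bounded by its $H^9$ and $H^{10}$ norms.
\end{proof}

\begin{remark}
The proof in \cite{WYZ21} takes $m=1$ and assumes that $\max_jL_j\le C_0d$ for a fixed $C_0$.
Theorem \ref{thm:main} needs neither restriction. The number $1/2$ in the exponent plays no special role:
by \eqref{ones}, it can be replaced by any $\kappa>0$ at the cost of a factor $e^{\kappa(m+1)}$ in the constant.
\end{remark}

\begin{remark}
The conclusion of (i) persists when $cT<2D$, which corresponds to a round trip through the stretched layer.
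To see this, keep $D$ fixed and apply the results of Section \ref{sec:wp} on each half of the time interval.
By \eqref{support} with $T/2$ in place of $T$, the pair $(\bm E,\bm H)$ vanishes near $\pa\wit B_2$ for
$t\le T/2$. It therefore solves \eqref{cavity} in $\wit\Om_2\times(0,T/2)$, and uniqueness gives
$\bm U=\bm V=\bm 0$ in all of $\wit\Om_2$ for $t\le T/2$. Lemma \ref{lem:speed} on $(T/2,T)$, with $K=\ov B_1$
and $B=\wit B_2$, then gives $\bm U=\bm V=\bm 0$ in $\Om_1$ up to time $T$.
\end{remark}

\section{Conclusions}\label{sec:concl}

The error estimates for the uniaxial PML method with real stretching follow from a change of variables, the
energy estimate and the finite speed of propagation. The proof also shows why the method converges.
By Lemma \ref{lem:change}, the layer is equivalent to part of a lossless cavity, so it delays outgoing waves
without absorbing them. Once $\sigma_0d\sqrt{\vep\mu}\ge m+1$, the delay exceeds $T$ and the error is zero.

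The argument relies on the stretching being real and independent of the frequency, so it does not apply to
B\'erenger's absorbing layer. Like \eqref{old2}--\eqref{oldinf}, it concerns only the continuous problem.
Inside the layer, wavelengths are shortened by factors of up to $1+\sigma_0T$, and an analysis of the
discretization error would have to take this into account.

\end{document}
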